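\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LL}{{\cal L}}
\newcommand{\A}{{\cal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{The Conley conjecture for multiple integrals\\ and property $(\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the work of Long \cite{Lo}, Lu \cite{Lu1,Lu2} and Mazzucchelli
\cite{Maz}, a convex time-periodic Lagrangian of quadratic growth on a
closed manifold has infinitely many contractible solutions on the finite
coverings of the time circle. We replace the circle by an arbitrary closed
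Riemannian manifold $X$ and determine exactly when this remains true. For
harmonic maps with potential into a closed manifold of nonpositive
curvature, \emph{every potential has infinitely many contractible solutions
on the finite coverings of $X$ if and only if $\pi_1(X)$ does not have
Lubotzky's property $(\tau)$} (Theorem~\ref{th:6.2}). The existence half
also holds for convex $C^1$ Lagrangians of growth $p>\dim X$ with any closed
target (Section~\ref{sec:4}), and for nonconvex Hamiltonian systems of
Cauchy-Riemann or Dirac type over tori (Section~\ref{sec:5}). In fact, if
$X$ carries finitely many contractible solutions, then each regular covering
with small first eigenvalue carries a new one. On an orientable surface of
genus at least two, with an aspherical target, the coverings of large prime
degree $k$ always carry at least $c^kk!$ solutions, whereas all congruence
coverings of an arithmetic surface together may carry only finitely many.
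The main tool is a cutting lemma for coverings. No splitting lemma and no
index iteration theory is needed.
\end{abstract}

\section{A cutting lemma for finite coverings}\label{sec:1}

This section shows that a regular covering with small first eigenvalue can
be swept out by thin slabs.

Throughout, $X$ is a closed connected smooth Riemannian manifold of
dimension $d\ge1$. A {\it covering} means a connected finite-sheeted
Riemannian covering $\pi:Y\to X$. It is {\it regular} if its deck group is
transitive on the fibers. Objects on $X$ are lifted to $Y$ without change of
notation. We write $\mu$ for the Riemannian measure of $Y$ normalized by
$\mu(Y)=1$, and $\lambda_1(Y)$ for the first positive eigenvalue of
$\Delta=d^*d$. The letters $C, C_1, C_2$ denote constants that do not depend
on the covering.

Fix $p\ge2$ and $\varrho\in L^1(X)$ with $\varrho\ge1$. For
$\chi\in C^\infty(Y,\R)$ and $s\in\R$ consider the {\it slab}
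$S(\chi,s)=\{s-1\le\chi\le s\}$, and define the {\it width} of $Y$ by
\begin{equation}\label{e:1.1}
w(Y)=w_{p,\varrho}(Y)=\inf_{\chi}\,\sup_{s}\int_{S(\chi,s)}
\bigl(\varrho+|d\chi|^p\bigr)\,d\mu .
\end{equation}

\begin{lemma}\label{lem:1.1}
There is $C=C(X,p,\varrho)$ such that $w(Y)\le C\lambda_1(Y)^{1/5}$ for
every regular covering $Y$ of $X$.
\end{lemma}

\noindent{\bf Proof}.\quad Put $\lambda=\lambda_1(Y)$. A constant $\chi$
gives $w(Y)\le\int_X\varrho\,d\mu$, so we may assume $\lambda\le1/2$. Let
$G$ be the deck group. The probability measure $\nu$ proportional to
$\varrho\mu$ is $G$-invariant, and $\mu\le\varrho\mu\le C\nu$.

\textsf{Step 1}. Let $\varphi_1,\dots,\varphi_r$ be an
$L^2(\mu)$-orthonormal basis of the whole $\lambda$-eigenspace, and set
$\Phi=r^{-1/2}(\varphi_1,\dots,\varphi_r):Y\to\R^r$. Then
\begin{equation}\label{e:1.2}
\int\Phi\,d\mu=0,\qquad\int|\Phi|^2d\mu=1,\qquad\int|d\Phi|^2d\mu=\lambda .
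\end{equation}
For each $g\in G$ there is an orthogonal matrix $O_g$ with
$\Phi\circ g=O_g\Phi$. Hence $|d\Phi|^2$ is the lift of a function on $X$
with mean $\lambda$.

Let $B_y$ be the ball about $y\in Y$ of a fixed radius smaller than the
injectivity radius of $X$. Each $d\varphi_i$ is an eigenform of the Hodge
Laplacian with eigenvalue $\lambda\le1/2$. The interior elliptic estimate
therefore gives $|d\varphi_i(y)|^2\le C\int_{B_y}|d\varphi_i|^2d{\rm vol}$,
with $C$ depending only on $X$. We sum over $i$ and use that $\pi$ is
injective on $B_y$. This yields
\begin{equation}\label{e:1.3}
|d\Phi|\le C_1\sqrt\lambda\quad\hbox{on }Y.
\end{equation}

\textsf{Step 2}. We claim that for all $y\in Y$ and $t\ge\sqrt\lambda$,
\begin{equation}\label{e:1.4}
\nu(B)\le C_2t,\qquad\hbox{where }B=\{z\in Y:|\Phi(z)-\Phi(y)|\le t\}.
\end{equation}
Put $\kappa=C_1\sqrt\lambda\,{\rm diam}X$ and $\sigma=3(t+\kappa)$. By
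(\ref{e:1.2}) the mean of $|\Phi-\Phi(y)|^2$ is at least $1$. Since $Y$ is
connected, for each integer $j\in[0,1/\sigma]$ there is a point $z_j$ with
$|\Phi(z_j)-\Phi(y)|=j\sigma$. Since the covering is regular, there is
$g_j\in G$ with ${\rm dist}(g_jy,z_j)\le{\rm diam}X$. By (\ref{e:1.3}) the
points $\Phi(g_jy)$ have mutual distances at least $\sigma-2\kappa>2t$. So
the sets
$$
g_jB=\{z:|\Phi(z)-\Phi(g_jy)|\le t\}
$$
are pairwise disjoint. There are more than $1/\sigma$ of them, and each has
measure $\nu(B)$. Thus $\nu(B)\le\sigma$, which proves (\ref{e:1.4}).

\textsf{Step 3}. Let $\xi$ be a standard Gaussian vector in $\R^r$ and put
$\chi=\lambda^{-1/2}\langle\xi,\Phi\rangle$. Consider the random variables
$$
I=(\nu\times\nu)\{(y,z):|\chi(y)-\chi(z)|\le1\},\qquad
J=\int|d\chi|^{10p}d\mu .
$$
The difference $\chi(y)-\chi(z)$ is a centered Gaussian with standard
deviation $\lambda^{-1/2}|\Phi(y)-\Phi(z)|$. It lies in $[-1,1]$ with
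probability at most $\min\{1,\sqrt\lambda/|\Phi(y)-\Phi(z)|\}$. The layer
cake formula and (\ref{e:1.4}) give
$$
{\bf E}I\le\int_0^1\min\{1,C_2\sqrt\lambda/a\}\,da
\le C\sqrt\lambda\,\log(1/\lambda)\le C\lambda^{4/9}.
$$
By (\ref{e:1.3}) the components of $d\chi(y)$ in an orthonormal frame are
centered Gaussians of variance at most $C_1^2$, so ${\bf E}J\le C$. By
Markov's inequality there is a $\xi$ with $I\le3{\bf E}I$ and
$J\le3{\bf E}J$. For this $\xi$ every slab $S=S(\chi,s)$ satisfies
$\nu(S)^2\le I$. Therefore
$$
\int_S\varrho\,d\mu\le C\lambda^{2/9},\qquad
\int_S|d\chi|^pd\mu\le J^{1/10}\mu(S)^{9/10}\le C\lambda^{1/5}.
$$
The lemma follows. $\Box$\vspace{2mm}

Without regularity there can be very many coverings of small width.

\begin{lemma}\label{lem:1.2}
Suppose that $\pi_1(X)$ maps onto the free group on two generators $a,b$.
For each $\varepsilon>0$ there is $c>0$ such that for all large $k$ there
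are at least $c^kk!$ pairwise non-isomorphic coverings $Y$ of degree $k$
with $w(Y)<\varepsilon$.
\end{lemma}

\noindent{\bf Proof}.\quad Let $\eta>0$ and $\ell=\lceil\eta k\rceil$. On
$\Z/k$ define $h(i)=\lfloor|i|/\ell\rfloor$, where $|i|$ is the cyclic
distance from $i$ to $0$. Let $a$ act by $i\mapsto i+1$, and let $b$ act by
any permutation that preserves $h$. This transitive action defines a
covering $Y$ with fiber $\Z/k$.

Fix a finite cover of $X$ by convex balls $U_\alpha$, a subordinate
partition of unity $\rho_\alpha$, and paths from the base point to the
balls. The paths label the sheets over each $U_\alpha$ by $\Z/k$. Let
$i_\alpha(y)$ be the label of the sheet over $U_\alpha$ that contains $y$.
The changes of labels are given by finitely many elements of $\pi_1(X)$.
Their images are words in $a,b$ of length at most $K$, where $K$ does not
depend on $Y$. Hence $|h(i_\alpha(y))-h(i_\beta(y))|\le K$. The function
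$$
\chi(y)=\sum_\alpha\rho_\alpha(\pi y)\,h(i_\alpha(y))
$$
thus satisfies $|d\chi|\le C$, and $|\chi-h(i)|\le K$ on every sheet with
label $i$. Each level set of $h$ has at most $2\ell$ elements. So a slab
meets at most $2\ell(2K+2)$ sheets over each $U_\alpha$, and
$w(Y)\le C\ell/k$. This is less than $\varepsilon$ if $\eta$ is small and
$k$ is large.

The function $h$ takes at most $R=1+1/\eta$ values. By the multinomial
theorem there are at least $k!R^{-k}$ choices of $b$. Two choices give
isomorphic coverings only if they are conjugate by a permutation commuting
with $a$, and there are only $k$ such permutations. $\Box$

\section{An abstract theorem}\label{sec:2}

Let $M$ be a closed connected Riemannian manifold of positive dimension,
isometrically embedded in some $\R^K$. In this section $L(x,q,\xi)$ is any
continuous function of $x\in X$, $q\in M$ and $\xi\in T_x^*X\otimes T_qM$
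such that
\begin{equation}\label{e:2.1}
|L(x,q,\xi)|\le C(1+|\xi|^p).
\end{equation}
For a covering $Y$ let ${\cal M}(Y)$ be the space of null-homotopic maps in
$C^0(Y,M)\cap W^{1,p}(Y,\R^K)$. The {\it mean action} of $u\in{\cal M}(Y)$
is
$$
\LL_Y(u)=\int_YL\bigl(\pi y,u(y),du(y)\bigr)\,d\mu(y).
$$
It does not change when $u$ is lifted to a higher covering. A continuous map
$\gamma:S^j\to{\cal M}(Y)$, $j\ge1$, is called an {\it essential sphere} if
for some (equivalently, every) $y\in Y$ the map
$S^j\to M$, $\theta\mapsto\gamma(\theta)(y)$, is not null-homotopic.

\begin{theorem}\label{th:2.1}
Let $u_0\in{\cal M}(X)$ and $\varrho=1+|du_0|^p$. There is a constant $C$
with the following property. For every covering $Y$ and every
$\eta>w_{p,\varrho}(Y)$ there is an essential sphere $\gamma$ in
${\cal M}(Y)$ such that
$$
\max\LL_Y\circ\gamma\le\LL_X(u_0)+C\eta .
$$
If $u_0$ is smooth, then $\gamma(\theta)(y)$ is smooth in $(\theta,y)$.
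\end{theorem}

\noindent{\bf Proof}.\quad \textsf{Step 1}. We first construct a sphere on
$X$. The manifold $M$ has nonzero top homology modulo $2$, so it is not
contractible, and $\pi_j(M)\ne0$ for some $j\ge1$. Let $\iota$ be the
injectivity radius of $M$. Choose a smooth $u_1:X\to M$ with
${\rm dist}(u_0,u_1)\le\iota/2$ everywhere. It is null-homotopic.

There is a smooth map $f:\R^j\times X\to M$ such that $f(\theta,x)=u_1(x)$
for $|\theta|\ge1/2$, and such that $f(\cdot,x)$ is not null-homotopic as a
map on $S^j=\R^j\cup\{\infty\}$. Indeed, contract $u_1$ to a constant while
$|\theta|$ decreases from $1/2$ to $1/4$, and on $\{|\theta|\le1/4\}$ use a
representative of a nonzero element of $\pi_j(M)$, independent of $x$.

Take a smooth $\beta:\R\to[0,1]$ with $\beta(t)=0$ for $t\le2/3$ and
$\beta(t)=1$ for $t\ge1$. For ${\rm dist}(q,u_1(x))<\iota$ define
$$
\Psi(\theta,x,q)=
\begin{cases}
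f(\theta,x),&|\theta|\le1/2,\\
\exp_{u_1(x)}\bigl(\beta(|\theta|)\exp^{-1}_{u_1(x)}q\bigr),&|\theta|\ge1/2.
\end{cases}
$$
This map is smooth, and $\Psi(\theta,x,q)=q$ for $|\theta|\ge1$. Its first
derivatives are bounded and uniformly continuous on the set where
${\rm dist}(q,u_1(x))\le\iota/2$. The sphere $\Psi(\cdot,x,u_0(x))$ is
homotopic to $f(\cdot,x)$.

\textsf{Step 2}. We now let different points of $Y$ run through this sphere
at different times. Choose $\chi$ such that the supremum in (\ref{e:1.1}) is
at most $\eta$, and put
\begin{equation}\label{e:2.2}
\gamma(\theta)(y)=\Psi\bigl(\theta-\chi(y)e_1,\;\pi y,\;u_0(\pi y)\bigr),
\qquad\theta\in\R^j.
\end{equation}
By the chain rule $\gamma$ is continuous into $C^0\cap W^{1,p}$. It equals
$u_0\circ\pi$ for large $|\theta|$, so it defines a map
$S^j\to{\cal M}(Y)$. For fixed $y$ the map (\ref{e:2.2}) is a translate of
$\Psi(\cdot,\pi y,u_0(\pi y))$. Hence $\gamma$ is essential.

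Outside the closed set $\{|\theta_1-\chi|\le1\}$ we have
$\gamma(\theta)=u_0\circ\pi$. This set is a union of two slabs, and on it
$$
|d\gamma(\theta)|\le C\bigl(1+|du_0|+|d\chi|\bigr).
$$
By (\ref{e:2.1}) we conclude that
$$
\LL_Y(\gamma(\theta))-\LL_X(u_0)\le
C\int_{\{|\theta_1-\chi|\le1\}}(\varrho+|d\chi|^p)\,d\mu\le2C\eta.
\qquad\Box
$$

\section{Variational setup}\label{sec:3}

We shall treat two types of Lagrangian systems.
\begin{description}
\item[(A)] The target $M\subset\R^K$ is arbitrary, $p\ge2$ and $p>d$. The
function $L(x,q,\xi)$ is defined and $C^1$ for $x\in X$, $q$ in a
neighborhood of $M$ and $\xi\in T^*_xX\otimes\R^K$. For some $c>0$ it
satisfies
\begin{eqnarray}
&&|L|+|L_q|\le C(1+|\xi|^p),\qquad|L_\xi|\le C(1+|\xi|^{p-1}),
\label{e:3.1}\\
&&\langle L_\xi(x,q,\xi)-L_\xi(x,q,\xi'),\,\xi-\xi'\rangle\ge
c|\xi-\xi'|^p.\label{e:3.2}
\end{eqnarray}
A {\it solution} on $Y$ is a critical point of the $C^1$ functional $\LL_Y$
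on the Banach manifold $W^{1,p}(Y,M)$, that is, a weak solution of the
Euler-Lagrange system.

\item[(B)] The target $M$ has nonpositive sectional curvature, $d$ is
arbitrary, $p=2$, and $L=\frac12|\xi|^2-V(x,q)$ with
$V\in C^\infty(X\times M)$. A {\it solution} on $Y$ is a smooth map
$u:Y\to M$ with
\begin{equation}\label{e:3.3}
\tau(u)+\nabla V(x,u)=0,
\end{equation}
where $\tau(u)={\rm tr}\nabla du$ and $\nabla V$ is the gradient in the
variable $q$.
\end{description}
For $X=S^1$ and $p=2$, type (A) includes the Lagrangians of \cite{Lu1,Lu2}.
To see this, let $P(q)$ be the orthogonal projection of $\R^K$ onto $T_qM$.
Extend such a Lagrangian as $L(t,q,P(q)\xi)+|\xi-P(q)\xi|^2$, and compose
with the nearest point projection in $q$.

A solution is {\it contractible} if it is null-homotopic. Being a solution
is a local property, so a contractible solution lifts to a contractible
solution on each higher covering. Two solutions, possibly on different
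coverings, are {\it equivalent} if their lifts to the universal cover of $X$
differ by a deck transformation. Otherwise they are {\it distinct}.
Equivalent solutions have the same mean action. The stabilizer of a lifted
solution has finite index in $\pi_1(X)$, so an equivalence class contains
only finitely many solutions on a given covering.

Let $m(Y)$ be the infimum of $\LL_Y$ over the null-homotopic maps. In type
(B) we use only smooth maps, and spheres that are continuous in the
$C^\infty$ topology.

\begin{proposition}\label{prop:3.1}
Let $L$ be of type {\rm(A)} or {\rm(B)}, and let $Y$ be a covering. Then
$m(Y)$ is attained by a contractible solution. If there are only finitely
many such minimizers, then for every essential sphere $\gamma$ there is a
contractible solution $v$ on $Y$ with
$$
m(Y)<\LL_Y(v)\le\max\LL_Y\circ\gamma .
$$
\end{proposition}

\noindent{\bf Proof}.\quad Let $c_\ast$ be the infimum of
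$\max\LL_Y\circ\gamma'$ over the spheres $\gamma'$ freely homotopic to
$\gamma$. All these spheres are essential. We shall prove three assertions.
\begin{description}
\item[(i)] The infimum $m(Y)$ is attained.
\item[(ii)] The number $c_\ast$ is the mean action of a contractible
solution.
\item[(iii)] If $c_\ast=m(Y)$, then every $C^0$-neighborhood of the set of
minimizers contains an essential sphere.
\end{description}
They imply the proposition. Indeed, suppose that there are finitely many
minimizers and that $c_\ast=m(Y)$. Since a sphere is connected, (iii) gives
an essential sphere in an arbitrarily small $C^0$-neighborhood of a single
minimizer. Its values at a point of $Y$ then lie in a small ball of $M$,
which is impossible.

\textsf{Type (A)}. By (\ref{e:3.1}) and (\ref{e:3.2}), $L$ is convex in
$\xi$ and $L\ge c'|\xi|^p-C$ with $c'>0$. A sequence with bounded action is
therefore bounded in $W^{1,p}$. Since $p>d$, a subsequence converges weakly
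and uniformly. By lower semicontinuity, the limit of a minimizing sequence
is a minimizer. This gives (i) and (iii).

Next we check the Palais-Smale condition. Let $\LL_Y(u_k)$ be bounded and
$d\LL_Y(u_k)\to0$. We may assume that $u_k\to u$ weakly and uniformly. The
tangent vectors $w_k=P(u_k)(u_k-u)$ are bounded in $W^{1,p}$ and tend to
zero uniformly. Moreover,
$$
dw_k=(du_k-du)+\bigl(P(u)-P(u_k)\bigr)du+d\bigl(P(u_k)\bigr)(u_k-u),
$$
and the last two terms tend to zero in $L^p$. From $d\LL_Y(u_k)w_k\to0$ and
(\ref{e:3.1}) we get
$$
\int\langle L_\xi(x,u_k,du_k),du_k-du\rangle\,d\mu\to0 .
$$
The same holds with $L_\xi(x,u_k,du)$ in place of $L_\xi(x,u_k,du_k)$,
because $L_\xi(x,u_k,du)$ converges strongly in $L^{p/(p-1)}$. By
(\ref{e:3.2}) it follows that $u_k\to u$ in $W^{1,p}$.

We now use the minimax principle (\cite{Pa}, \cite[Ch.~II, \S4]{St}). For a
$C^1$ function on a complete Finsler manifold that is bounded below and
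satisfies the Palais-Smale condition, the minimax over a free homotopy class
of spheres is a critical value. The manifold $W^{1,p}(Y,M)$ is complete,
being a closed submanifold of $W^{1,p}(Y,\R^K)$. Hence (ii) holds.

\textsf{Type (B)}. Here we use the heat flow
$$
\partial_tu=\tau(u)+\nabla V(x,u),\qquad
\frac{d}{dt}\LL_Y(u)=-\int|\partial_tu|^2d\mu .
$$
In the Bochner formula for $e=\frac12|du|^2$, the curvature of $M$
contributes a nonpositive term, and the potential contributes
$\langle\nabla(\nabla V(x,u)),du\rangle\le C(1+e)$. Hence
$$
(\partial_t+\Delta)(1+e)\le C(1+e).
$$
This is the inequality on which the argument of Eells and Sampson \cite{ES}
rests (see also \cite{FRR}). By the maximum principle and parabolic
regularity the flow exists for all $t\ge0$, and it is continuous on
$C^\infty(Y,M)$. The parabolic mean value inequality bounds $e$ at times
$t\ge1$ in terms of $\LL_Y(u(0))$. By parabolic regularity again, the set
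$$
{\cal K}=\{u(t):t\ge2,\ u(0)\hbox{ null-homotopic},\
\LL_Y(u(0))\le c_\ast+1\}
$$
is relatively compact in $C^\infty(Y,M)$.

A minimizing sequence in ${\cal K}$ thus has a subsequence converging to a
minimizer. Applying the time-$2$ map gives (i) and (iii). Suppose that (ii)
fails. By compactness there is $\delta\in(0,1)$ such that
$\int|\tau(u)+\nabla V|^2d\mu\ge\delta$ for all $u\in{\cal K}$ with
$|\LL_Y(u)-c_\ast|\le\delta$. The time-$5$ map then takes every sphere below
the level $c_\ast+\delta$ to a sphere below the level $c_\ast-\delta$. This
contradicts the definition of $c_\ast$. $\Box$

\section{The Conley conjecture for Lagrangian systems}\label{sec:4}

In this section $L$ is of type (A) or (B). Fix a contractible minimizer
$u_0$ on $X$, and compute widths with $\varrho=1+|du_0|^p$.

\begin{theorem}\label{th:4.1}
Suppose that $X$ carries only finitely many contractible solutions, and let
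$\Sigma$ be the set of their mean actions. There are $\varepsilon,C>0$ with
the following properties.
\begin{description}
\item[(i)] Every covering $Y$ with $w(Y)<\varepsilon$ carries either
infinitely many contractible solutions, or a contractible solution $v$ with
$\LL_Y(v)\notin\Sigma$.
\item[(ii)] The same alternative holds for every regular covering with
$\lambda_1(Y)<\varepsilon$, and $v$ can be chosen so that
$\LL_Y(v)\le m(X)+C\lambda_1(Y)^{1/5}$.
\end{description}
\end{theorem}

\noindent{\bf Proof}.\quad We may assume that $Y$ carries finitely many
contractible solutions. Lifting $u_0$ shows that $m(Y)\le m(X)=\min\Sigma$.
If the inequality is strict, let $v$ be a minimizer on $Y$. Otherwise
Theorem~\ref{th:2.1} and Proposition~\ref{prop:3.1} give, for each
$\eta>w(Y)$, a contractible solution $v$ with
$$
m(X)<\LL_Y(v)\le m(X)+C\eta .
$$
Since $\Sigma$ is finite, this interval misses $\Sigma$ when $\eta$ is
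small. This proves (i). For (ii), take $\eta$ to be twice the bound in
Lemma~\ref{lem:1.1}. $\Box$\vspace{2mm}

Call a family ${\cal Y}$ of regular coverings of $X$ {\it directed} if any
two of its members are covered by a third. Towers are directed, and so is
the family of all regular coverings.

\begin{corollary}\label{cor:4.2}
Let ${\cal Y}$ be a directed family with $\inf_{Y\in{\cal Y}}\lambda_1(Y)=0$.
Then there are infinitely many distinct contractible solutions on the
members of ${\cal Y}$.
\end{corollary}

\noindent{\bf Proof}.\quad Suppose that there are only finitely many
equivalence classes. Then each member of ${\cal Y}$ carries finitely many
contractible solutions, and some $X_0\in{\cal Y}$ carries a representative
of every class. The first eigenvalue does not increase under coverings. So
there are $Y\in{\cal Y}$ which cover $X_0$ and have arbitrarily small
$\lambda_1(Y)$, and they are regular over $X_0$.
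Theorem~\ref{th:4.1}(ii), with $X_0$ in place of $X$, yields a mean action
that does not occur on $X_0$. This is a contradiction. $\Box$

\begin{corollary}\label{cor:4.3}
Suppose that $M$ is aspherical and that $\pi_1(X)$ maps onto a free group of
rank two. There is $c>0$ such that for every large prime $k$ the coverings
of degree $k$ carry at least $c^kk!$ distinct contractible solutions.
\end{corollary}

\noindent{\bf Proof}.\quad There is nothing to prove if $X$, or a covering
of degree $k$, carries infinitely many contractible solutions. Otherwise
Theorem~\ref{th:4.1}(i) gives a contractible solution $v_Y$ with
$\LL_Y(v_Y)\notin\Sigma$ on each covering $Y$ from Lemma~\ref{lem:1.2}.

Suppose that $v_Y$ descends to a map $v:X\to M$. Then $v_\ast\pi_1(X)$ is
finite. The group $\pi_1(M)$ is torsion free, so $v_\ast\pi_1(X)$ is trivial
and $v$ is a contractible solution on $X$. This contradicts
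$\LL_Y(v_Y)\notin\Sigma$. Since $k$ is prime, the stabilizer of the lift of
$v_Y$ is therefore exactly $\pi_1(Y)$. Equivalent solutions have conjugate
stabilizers, so non-isomorphic coverings give distinct solutions. $\Box$

\section{The analogue for Hamiltonian systems}\label{sec:5}

Let $E\to X$ be a Euclidean vector bundle of rank $n\ge1$. Let
$D:C^\infty(X,\R^n)\to C^\infty(X,E)$ be a first order differential operator
with $D^*D=\Delta$. Then $D$ and $D^*$ are elliptic. Examples are $d/dt$ on
the circle, a constant multiple of $\bar\partial$ on any closed Riemann
surface, and constant coefficient Dirac operators on flat tori. In this
section $p$ denotes the momentum, and $w=w_{2,1}$.
\begin{description}
\item[(H)] The Hamiltonian is $H(x,q,p)=\frac12|p|^2+F(x,q,p)$, where
$q\in\T^n=\R^n/\Z^n$ and $p\in E_x$. The function $F$ is $C^2$, and
$|F|,|F_q|,|F_p|\le b$ for some $b>0$.
\end{description}
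No convexity is assumed. A {\it contractible solution} on $Y$ is a pair
$q\in W^{1,2}(Y,\R^n)/\Z^n$, $p\in W^{1,2}(Y,E)$ with
\begin{equation}\label{e:5.1}
Dq=H_p(x,q,p),\qquad D^*p=H_q(x,q,p).
\end{equation}
For $D=d/dt$ these are Hamilton's equations on $T^*\T^n$. Write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the
norm of $L^2(\mu)$. The mean action is
$$
\A(q,p)=Q(q,p)-\int_YF(x,q,p)\,d\mu,\qquad
Q(q,p)=\langle p,Dq\rangle-\tfrac12\|p\|^2 .
$$
Equivalence of solutions is defined as in Section~\ref{sec:3}.

\begin{theorem}\label{th:5.1}
There is $C=C(n,b)$ with the following property. If a covering $Y$ carries
only finitely many contractible solutions of {\rm(\ref{e:5.1})}, then it
carries $n+1$ of them whose mean actions satisfy
$$
c_0<c_1<\dots<c_n\le c_0+C\sqrt{w(Y)} .
$$
\end{theorem}

\noindent{\bf Proof}.\quad \textsf{Step 1}. Let $U_N$ and $P_N$ be the sums
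of the eigenspaces on $Y$ of $D^*D$ and of $DD^*$, respectively, with
eigenvalues at most $N$. Both orthogonal projections will be denoted by
$\Pi_N$. We have $DU_N\subset P_N$ and $D^*P_N\subset U_N$. Restrict $\A$ to
the finite dimensional manifold $Z_N=(U_N/\Z^n)\times P_N$ with the $L^2$
metric. Its gradient there is
\begin{equation}\label{e:5.2}
\nabla\A(q,p)=\bigl(D^*p-\Pi_NF_q,\;Dq-p-\Pi_NF_p\bigr).
\end{equation}
Let $\bar q\in\T^n$ be the mean of $q$, and put $r=p-Dq\in P_N$. Then
\begin{equation}\label{e:5.3}
Q=\tfrac12\|Dq\|^2-\tfrac12\|r\|^2,\qquad|\A-Q|\le b .
\end{equation}
Thus $Q$ is a nondegenerate quadratic form in $(q-\bar q,r)$. Set
$$
Z_N^-=\{Q\le-\tfrac12(b+2)^2\}.
$$
On this set $\|r\|\ge b+2$ and $\A\le-b-2$. The pair $(Z_N,Z_N^-)$
deformation retracts to $\T^n\times(P_N,\{\|r\|\ge b+2\})$. For
$0\le i\le n$ let $\xi_i\in H_\ast(Z_N,Z_N^-;\Z_2)$ be the nonzero class of
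$\T^i\times\{\|r\|\le b+2\}$. Then $\xi_{i-1}=\alpha_i\cap\xi_i$, where
$\alpha_i$ is the pullback under $\bar q$ of the $i$-th generator of
$H^1(\T^n;\Z_2)$. Define
$$
c_i^N=\inf\bigl\{c>-b-2:\ \xi_i\hbox{ comes from }
H_\ast(\{\A<c\},Z_N^-;\Z_2)\bigr\}.
$$
The cycles above lie in $\{Q\le0\}$, and $H_\ast(\{Q<0\},Z_N^-;\Z_2)=0$.
Hence $|c_i^N|\le b$. We pass to a sequence $N\to\infty$ along which
$c_i^N\to c_i$ for all $i$.

\textsf{Step 2}. We show that the $c_i$ are mean actions of solutions and
that they increase strictly.

\begin{claim}\label{cl:5.2}
Let $N_k\to\infty$ and $z_k\in Z_{N_k}$, with $|\A(z_k)|\le b+1$ and
$\|\nabla\A(z_k)\|\to0$. Then a subsequence converges in $L^2$ to a
contractible solution $z$, and $\A(z_k)\to\A(z)$ along it.
\end{claim}

Indeed, $r_k$ and $D^*p_k$ are bounded in $L^2$ by (\ref{e:5.2}). By
(\ref{e:5.3}) so is $Dq_k$, and hence so is $p_k$. Normalize the means of
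the $q_k$ to lie in $[0,1]^n$. By ellipticity $(q_k,p_k)$ is bounded in
$W^{1,2}$. A subsequence converges weakly in $W^{1,2}$ and strongly in
$L^2$. This suffices to pass to the limit in (\ref{e:5.2}) and in $\A$, and
the claim follows.

For $\kappa>0$ consider the flow of the vector field
\begin{equation}\label{e:5.4}
-\zeta(\A)\,\nabla\A/\max\{\kappa,\|\nabla\A\|\},
\end{equation}
where $\zeta:\R\to[0,1]$ is smooth, $\zeta(t)=0$ for $t\le-b-2$, and
$\zeta(t)=1$ for $t\ge-b-1$. This flow has speed at most $1$ and fixes
$Z_N^-$. It decreases $\A$ at rate at least $\kappa$ wherever
$\A\ge-b-1$ and $\|\nabla\A\|\ge\kappa$.

Suppose that $c_i$ is not the mean action of a contractible solution. By
Claim~\ref{cl:5.2} there are $\kappa>0$ and $\delta\in(0,1)$ such that
$\|\nabla\A\|\ge\kappa$ on $\{|\A-c_i^N|\le\delta\}$ for large $N$. The flow
(\ref{e:5.4}) then contradicts the definition of $c_i^N$.

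Let $T\subset\T^n$ be the finite set of the means of all contractible
solutions. Choose $\rho>0$ so that the balls of radius $3\rho$ about the
points of $T$ are embedded and disjoint. By Claim~\ref{cl:5.2} there is
$\kappa>0$ such that, for large $N$,
$$
\|\nabla\A\|\ge\kappa\quad\hbox{whenever }|\A|\le b+1\hbox{ and }
{\rm dist}(\bar q,T)\ge\rho .
$$
Put $\delta=\min\{1/2,\kappa\rho/3\}$ and represent $\xi_i$ by a relative
cycle in $\{\A<c_i^N+\delta\}$. The class $\alpha_i$ is represented by a
cocycle that vanishes on the simplices in $\{{\rm dist}(\bar q,T)<3\rho\}$.
After subdivision, the cap product is a relative cycle which represents
$\xi_{i-1}$ and lies in
$$
\{\A<c_i^N+\delta\}\cap\{{\rm dist}(\bar q,T)>2\rho\}.
$$
The flow (\ref{e:5.4}) moves this set into $\{\A<c_i^N-\delta\}$ in time
$\rho$. So $c_{i-1}^N\le c_i^N-\delta$. Since $\delta$ does not depend on
$N$, we obtain $c_{i-1}<c_i$.

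\textsf{Step 3}. Next we choose a representative of $\xi_0$ that behaves
well under translations of $q$. Start with one in $\{\A<c_0^N+1/N\}$. Apply
the map
$$
(q,r)\mapsto(q,\vartheta(\|r\|)r),
$$
where $\vartheta:\R\to[1,3]$ is continuous, $\vartheta(t)=1$ for $t\le b+1$,
and $\vartheta(t)=3$ for $t\ge b+2$. For $t\ge1$ and $\|r\|\ge b+1$, the
derivative of $\A$ along $t\mapsto(q,tr)$ is
$-t\|r\|^2-\langle F_p,r\rangle<0$. So the linear homotopy from the identity
to our map increases neither $\A$ nor $Q$. The resulting relative cycle
$\sigma$ still represents $\xi_0$ and lies in $\{\A<c_0^N+1/N\}$.

Let $(q,p)$ be a point of $\sigma$, and let $R$ be the value of $\|r\|$
before the deformation. By (\ref{e:5.3}), $\|Dq\|^2\le R^2+4b+2$. There are
two cases.
\begin{description}
\item[(a)] If $R\le b+2$, then $\|p\|\le5(b+2)$.
\item[(b)] If $R\ge b+2$, then $\|Dq\|^2\le2R^2$ and $\|p\|\le5R$. For every
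$\psi\in U_N$ with $\|D\psi\|\le1$ we get
$$
Q(q+\psi,p)=Q(q,p)+\langle p,D\psi\rangle\le R^2-\tfrac92R^2+5R\le-R^2,
$$
so that $(q+\psi,p)\in Z_N^-$.
\end{description}
All points of $\partial\sigma$ belong to case (b).

\textsf{Step 4}. Let $\eta>w(Y)$. It remains to prove
$c_n\le c_0+C\sqrt\eta$. Since $c_n-c_0\le2b$, we may assume $4n\eta\le1$.
Choose $\chi$ such that the supremum in (\ref{e:1.1}) is at most $\eta$.
Take a smooth $\beta:\R\to[0,1]$ with $|\beta'|\le2$, $\beta(t)=0$ for
$t\le0$, and $\beta(t)=1$ for $t\ge1$. Let $s_-=\min\chi$ and
$s_+=\max\chi+1$, and define
$$
\psi_s=\bigl(\beta(s_1-\chi),\dots,\beta(s_n-\chi)\bigr),\qquad
\psi_s^N=\Pi_N\psi_s,\qquad s\in[s_-,s_+]^n .
$$
The function $\psi_s$ takes values in $\Z^n$ outside $n$ slabs, whose total
measure is at most $n\eta$. Furthermore,
$$
\|D\psi_s^N\|^2\le\|D\psi_s\|^2=\|d\psi_s\|^2\le4n\eta\le1,\qquad
\varepsilon_N:=\sup_s\|\psi_s^N-\psi_s\|\to0 .
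$$

The $i$-th component of $\psi_s^N$ depends only on $s_i$. It equals $0$ for
$s_i=s_-$ and $1$ for $s_i=s_+$. So $s\mapsto\psi_s^N$ induces a map from an
$n$-torus to $U_N/\Z^n$. This map is linearly homotopic, within
$\{\|D\psi\|\le1\}$, to the standard parametrization of the torus of
constant functions. By (b), the image of the product of this $n$-torus with
$\sigma$ under
$$
\bigl(s,(q,p)\bigr)\mapsto(q+\psi_s^N,p)
$$
is a relative cycle, and it stays one during the homotopy. Translation by
the torus of constants takes $\xi_0$ to $\xi_n$. Hence this cycle represents
$\xi_n$.

The points of case (b) are sent into $Z_N^-$. At the points of case (a) the
periodicity of $F$ gives
$$
\A(q+\psi_s^N,p)\le\A(q,p)+10(b+2)\sqrt{n\eta}+2bn\eta+b\varepsilon_N .
$$
Therefore $c_n^N\le c_0^N+1/N+C\sqrt\eta+b\varepsilon_N$. Letting
$N\to\infty$ completes the proof. $\Box$

\begin{corollary}\label{cor:5.3}
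Consider a system of type {\rm(H)}.
\begin{description}
\item[(i)] Suppose that $X$ carries finitely many contractible solutions.
Let $Y$ be a covering with $w(Y)$ sufficiently small, for instance a regular
covering with $\lambda_1(Y)$ sufficiently small. Then $Y$ carries either
infinitely many contractible solutions, or $n$ of them whose mean actions
are pairwise different and are not mean actions of contractible solutions on
$X$.
\item[(ii)] Corollaries~\ref{cor:4.2} and~\ref{cor:4.3} hold for this
system.
\end{description}
\end{corollary}

\noindent{\bf Proof}.\quad When $C\sqrt{w(Y)}$ is smaller than all gaps
between the mean actions on $X$, at most one of $c_0,\dots,c_n$ is such an
action. With Lemma~\ref{lem:1.1} this gives (i). The proofs of
Corollaries~\ref{cor:4.2} and~\ref{cor:4.3} now apply, with (i) in place of
Theorem~\ref{th:4.1} and with $M=\T^n$. $\Box$

\section{Expanding families and the dichotomy}\label{sec:6}

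We now show that the hypothesis on $\lambda_1$ cannot be dropped.

\begin{theorem}\label{th:6.1}
Consider a system of type {\rm(B)} and a covering $Y$. Suppose that the
Hessian of $V$ in the variable $q$ has operator norm at most
$\Lambda<\lambda_1(Y)$.
\begin{description}
\item[(i)] If $V$ does not depend on $x$, then every contractible solution
on $Y$ is a constant map to a critical point of $V$.
\item[(ii)] If $M$ is a flat torus and $Y$ is regular, then every
contractible solution on $Y$ descends to $X$. Here $V$ may depend on $x$.
\end{description}
\end{theorem}

\noindent{\bf Proof}.\quad A contractible solution lifts to a map $u$ from
$Y$ to the universal cover $\widetilde M$, which is a Hadamard manifold.

(i) Let $o\in\widetilde M$ minimize $\int{\rm dist}(u,\cdot)^2d\mu$, and put
$v=\exp_o^{-1}\circ\,u$. Then $\int v\,d\mu=0$. Also $|dv|\le|du|$, because
$\exp_o^{-1}$ is $1$-Lipschitz. The function $f=\frac12{\rm dist}(\cdot,o)^2$
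has Hessian at least the metric tensor. So (\ref{e:3.3}) gives
$$
-\Delta(f\circ u)\ge|du|^2-\langle\nabla f(u),\nabla V(u)\rangle .
$$
Along the geodesic $t\mapsto\exp_o(tv)$ we have
$$
\langle\nabla f(u),\nabla V(u)\rangle=
\frac{d}{dt}\Big|_{t=1}V(\exp_o(tv))\le dV_o(v)+\Lambda|v|^2 .
$$
Integrating over $Y$ and using the Poincar\'e inequality, we obtain
$$
\int|du|^2d\mu\le\Lambda\int|v|^2d\mu\le
\frac{\Lambda}{\lambda_1(Y)}\int|du|^2d\mu .
$$
Hence $u$ is constant, and $\nabla V(u)=0$.

(ii) Now $\widetilde M$ is a Euclidean space. For a deck transformation $g$
the function $v=u\circ g-u$ has mean zero, and
$\Delta v=\nabla V(x,u\circ g)-\nabla V(x,u)$. Thus
$$
\lambda_1(Y)\int|v|^2d\mu\le\int|dv|^2d\mu\le\Lambda\int|v|^2d\mu,
$$
and so $v=0$. $\Box$\vspace{2mm}

For $F=V(x,q)$ the system (\ref{e:5.1}) reduces to (\ref{e:3.3}) with
$M=\T^n$. Theorem~\ref{th:6.1} therefore applies to these Hamiltonian
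systems as well.

Let ${\cal Y}$ be a family of regular coverings. The group $\pi_1(X)$ has
{\it property $(\tau)$ with respect to ${\cal Y}$} if the Cayley graphs of
the deck groups, formed with a fixed finite generating set of $\pi_1(X)$,
have Cheeger constants bounded away from zero. If ${\cal Y}$ consists of all
regular coverings, one simply says that $\pi_1(X)$ has property $(\tau)$. By
a theorem of Brooks (\cite{Br}, \cite[Th.~4.3.2]{Lub}), property $(\tau)$
with respect to ${\cal Y}$ is equivalent to
$\inf_{Y\in{\cal Y}}\lambda_1(Y)>0$.

\begin{theorem}\label{th:6.2}
Let ${\cal Y}$ be a directed family of regular coverings of $X$. Let $M_0$
be a closed connected manifold of positive dimension and nonpositive
curvature. The following are equivalent.
\begin{description}
\item[(i)] The group $\pi_1(X)$ does not have property $(\tau)$ with respect
to ${\cal Y}$.
\item[(ii)] Every system of type {\rm(A)}, {\rm(B)} or {\rm(H)} over $X$ has
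infinitely many distinct contractible solutions on the members of
${\cal Y}$.
\item[(iii)] For every $V\in C^\infty(X\times M_0)$, equation
{\rm(\ref{e:3.3})} has infinitely many distinct contractible solutions on
the members of ${\cal Y}$.
\end{description}
\end{theorem}

\noindent{\bf Proof}.\quad By Corollaries~\ref{cor:4.2} and~\ref{cor:5.3},
(i) implies (ii). Clearly (ii) implies (iii). If (i) fails, let $V$ be a
sufficiently small positive multiple of a Morse function on $M_0$. By
Theorem~\ref{th:6.1}(i), its finitely many critical points are the only
contractible solutions on the members of ${\cal Y}$. So (iii) fails. $\Box$

\begin{remark}\label{rm:6.3}
{\rm Every covering is covered by a regular one. So the family of all
regular coverings accounts for the contractible solutions on all coverings,
and this gives the statement in the abstract. We list three cases; see
\cite{Lub} for the facts on property $(\tau)$.

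(a) If $X$ or one of its coverings has positive first Betti number, then
cyclic coverings of that manifold have $\lambda_1\to0$, and the Conley
conjecture holds over $X$. This includes all tori and all surfaces of
positive genus.

(b) If $\pi_1(X)$ has Kazhdan's property (T), the conjecture fails. An
example is a torsion free cocompact lattice in ${\rm SL}_3(\R)$, although
such a group is infinite and residually finite.

(c) A closed orientable arithmetic hyperbolic surface shows both behaviors.
By Corollary~\ref{cor:4.3}, each system of type (B) has factorially many
solutions on the coverings of prime degree. By the theorems of Selberg and
Jacquet-Langlands the congruence coverings have a uniform spectral gap, so
for a small Morse potential they carry only finitely many.}
\end{remark}

\section{Postscripts}\label{sec:7}

The Conley conjecture was proved for Hamiltonian systems on tori by Hingston
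\cite{Hi}, and on closed symplectically aspherical manifolds by Ginzburg
\cite{Gi}. Its Lagrangian form is due to Long \cite{Lo} for tori and to Lu
\cite{Lu1,Lu2} for closed manifolds. Mazzucchelli \cite{Maz} treated Tonelli
Lagrangians with global flow, and Hein \cite{He} treated Hamiltonians on
cotangent bundles that are quadratic at infinity. Thus for $X=S^1$ and
sufficiently smooth data the existence of infinitely many solutions is
known. The contribution of this paper is the case of an arbitrary $X$, where
the nullities of iterates need not be bounded, together with the
identification of property $(\tau)$ as the exact obstruction.

Several ingredients have earlier sources. The deformation (\ref{e:2.2}) is a
many-variable form of Bangert's homotopy \cite{Ba,BK}, which moves an
iterated loop one period at a time and is also used in \cite{Lo,Lu1,Maz}.
Gromov and Milman \cite{GM} showed that a spectral gap forces Lipschitz
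functions to concentrate, and Lemma~\ref{lem:1.1} is a converse of this for
regular coverings. Gaussian projection of a spectral embedding is a standard
device, and Ab\'ert and Elek \cite{AE} used the symmetry of regular
coverings of graphs to modify sets with small boundary. Steps 1 and 2 in the
proof of Theorem~\ref{th:5.1} follow the cup-length method of Conley and
Zehnder \cite{CZ}. Cup-length bounds on a fixed Riemann surface appear in
\cite{HFT}. The new part of that theorem is the estimate of $c_n-c_0$. For
the circle, its decay corresponds to the coincidence of the homogenized
spectral invariants in Viterbo's work \cite{Vi}.

Some cases are not settled here. We do not treat quadratic growth for
$d\ge2$ with a general target, where bubbling can occur. The nonconvex
result is proved only over tori. The even solutions studied in \cite{Lu1},
and the counting of solutions of autonomous systems modulo all time
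translations, are not considered. Finally, the exponent $1/5$ in
Lemma~\ref{lem:1.1} is not claimed to be optimal.

\end{document}
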